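# A short proof of the Iwaki–Saenz quantum curve theorem for Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaki and Saenz proved that the wave function built by topological recursion from the curve $y^2=4(x-q_0)^2(x+2q_0)$ solves the isomonodromy system of Painlevé I. We give a short algebraic proof. One partial fraction expansion shows that the wave function solves a heat equation. Two identities and a divisibility argument then show that this heat equation forces both Lax equations and Painlevé I itself. The only result we quote is the symmetry of the Eynard–Orantin differentials.

## 1. The theorem

Let $t=-6q_0^2\neq0$, and parametrize the curve $y^2=4x^3+2tx+8q_0^3$ by

$$x=z^2-2q_0,\qquad y=2z(z^2-3q_0)=2z(x-q_0).\tag{1}$$

A prime denotes $\partial_x$ at fixed $t$. A dot denotes $\partial_t$ at fixed $x$, or at fixed $x_j=x(z_j)$ when there are several variables. Thus

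$$z'=\frac1{2z},\qquad \dot q_0=-\frac1{12q_0},\qquad \dot z=\frac{\dot q_0}{z}.$$

Put $R=\mathbb C[q_0^{\pm1}]$. The two derivations commute and preserve $R[z^{\pm1}]$.

Call $(g,n)$ *stable* if $2g-2+n>0$. The Eynard–Orantin differentials start from $W_{0,1}=y\,dx$ and $W_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For stable $(g,n+1)$ and $J=\{z_1,\dots,z_n\}$,

$$\begin{aligned}W_{g,n+1}(z_0,J)=\operatorname*{Res}_{z=0}\frac{\int_{-z}^{z}W_{0,2}(\cdot,z_0)}{4y(z)\,dx(z)}\Big[&W_{g-1,n+2}(z,-z,J)\\&+{\sum_{h,I}}^{*}\,W_{h,|I|+1}(z,I)\,W_{g-h,n-|I|+1}(-z,J\setminus I)\Big].\end{aligned}\tag{2}$$

The sum is over $0\le h\le g$ and $I\subset J$. The star omits terms containing $W_{0,1}$, and terms of negative genus are zero. We use the basic fact that **each $W_{g,n}$ is symmetric in its $n$ variables** [EO, §4].

Following [IS, §3.2], define $\psi=e^S$ by

$$S=\frac{S_0}{\hbar}+S_1+\sum_{\substack{(g,n)\text{ stable}\\ n\ge1}}\frac{\hbar^{2g-2+n}}{n!\,2^n}\int_{-z}^{z}\!\cdots\!\int_{-z}^{z}W_{g,n},\tag{3}$$

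where $S_0=\frac45z^5-4q_0z^3$ and $S_1=-\frac12\log z$.

The first Painlevé equation $\hbar^2\ddot q=6q^2+t$ has a unique formal power series solution $q=q_0+O(\hbar)$, since at order $\hbar^k$ it expresses $12q_0q_k$ through earlier coefficients. Put

$$p=\hbar\dot q,\qquad H=\tfrac12p^2-2q^3-tq.$$

**Theorem 1** ([IS, Theorems 1.1 and 3.3]). *The series $\psi$ satisfies the isomonodromy system*

$$\begin{gathered}\hbar^2\psi''-\frac{\hbar}{x-q}(\hbar\psi'-p\psi)=(4x^3+2tx+2H)\psi,\\ \hbar\dot\psi=\frac{\hbar\psi'-p\psi}{2(x-q)}.\end{gathered}\tag{4}$$

## 2. Earlier proofs and what is new

The system (4) implies the heat equation

$$\hbar^2\psi''-2\hbar^2\dot\psi=(4x^3+2tx+2\sigma)\psi\tag{5}$$

with $\sigma=H$. This link between Lax pairs and heat equations goes back to Suleimanov [Su]; see also [ZZ]. The known approaches to Theorem 1 and its generalizations are as follows.

- **Iwaki and Saenz [IS]** construct a separate WKB solution of (4). They invoke a theorem of Kawai and Takei [KT] for its regularity at the double turning point $x=q_0$. They derive (5) from a differential recursion and the variational theorem of [EO]. They then match the two solutions by a simultaneous induction on $S'$, $\dot S$ and the free energies. The regular WKB solution can now be built more directly from the time equation [AMNO], which still leaves the matching to be done.
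- **Eynard and Garcia-Failde [EG]** derive PDEs for multi-point wave functions from the loop equations and the variational theorem. They show that the integrable kernel of the isomonodromy system obeys the same PDE as the two-point wave function, and identify the two.
- **Iwaki [I], Marchal and Orantin [MO], and [EGMO]** obtain Lax systems for curves of positive genus. They use several wave functions together, with a discrete Fourier transform in the periods.

Related general results are the topological type property of Lax pairs [BBE, IMS] and KP integrability on rational curves [ABDKS].

The new step here is Proposition 2, a converse to the implication (4) ⇒ (5). *If a single series with the evident shape of (3) solves (5) for some unknown $\sigma(t,\hbar)$, then it solves (4), and $\sigma$ is the Painlevé Hamiltonian.* There is therefore no second solution to construct, regularize, normalize and match. We do not even use the compatibility of (4).

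Equation (5) for $\psi$ is known [IS, I, EG], as is the idea of integrating loop equations and restricting to the diagonal [BE, EG]. Section 4 shortens that derivation to reading off one Laurent coefficient, for all orders in $\hbar$ at once. Its two lemmas are special cases of the loop equation and the variational formula of [EO]. We prove both directly from (2).

## 3. The heat equation forces the Lax pair

We work with logarithmic derivatives: in the application, $P=\hbar S'$ and $v=\hbar\dot S$. In this section $q$ is *not* assumed to solve Painlevé I.

**Proposition 2.** *Let $\sigma\in R[[\hbar]]$ and*

$$P\in y+\hbar R[z^{\pm1}][[\hbar]],\qquad v\in z+\hbar z^{-1}R[z^{-1}][[\hbar]].\tag{6}$$

*Put $V=4x^3+2tx+2\sigma$, and suppose that*

$$\dot P=v',\qquad P^2+\hbar P'-2\hbar v=V.\tag{7}$$

*Define $q=-\dot\sigma$, $p=\hbar\dot q$ and $H=\frac12p^2-2q^3-tq$. Then $q=q_0+O(\hbar)$, and*

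$$\hbar^2\ddot q=6q^2+t,\qquad \sigma=H,\qquad P=2(x-q)v+p,\qquad v^2+\hbar\dot v=x+2q.$$

*Proof.* At $\hbar=0$, equation (7) gives $\sigma=4q_0^3$, so $q=q_0+O(\hbar)$. Introduce three defects:

$$\begin{aligned}a&=v^2+\hbar\dot v-x-2q,\\ b&=2(x-q)v+p-P,\\ \ell&=2(x-q)(\hbar\dot p-6q^2-t)+2(H-\sigma).\end{aligned}$$

All three vanish at $\hbar=0$. It suffices to show that they vanish identically. Expanding $V$ about $x=q$ gives

$$V+\ell=4(x-q)^2(x+2q)+2\hbar(x-q)\dot p+p^2.\tag{8}$$

*First identity.* Let $D=P\partial_x+\frac\hbar2\partial_x^2-\hbar\partial_t$. Differentiate the second equation of (7) once and then twice in $t$, using $\dot P=v'$:

$$Dv=x-q,\qquad D\dot v=-\dot q-(v')^2.$$

Also $D(v^2)=2v\,Dv+\hbar(v')^2$ and $D(x+2q)=P-2p$. Combining these gives

$$Da=b.\tag{9}$$

*Second identity.* Put $r=P+b=2(x-q)v+p$. Then $\hbar\dot r=2\hbar(x-q)\dot v-2pv+\hbar\dot p$, so by (8),

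$$\begin{aligned}r^2+2\hbar(x-q)\dot r&=4(x-q)^2(v^2+\hbar\dot v)+2\hbar(x-q)\dot p+p^2\\&=4(x-q)^2a+V+\ell.\end{aligned}$$

On the other hand $2(x-q)\dot P=2(x-q)v'=r'-2v$, so by (7),

$$P^2+2\hbar(x-q)\dot P=V+\hbar b'.$$

Subtracting,

$$(2P+b)\,b+2\hbar(x-q)\dot b+\hbar b'=4(x-q)^2a+\ell.\tag{10}$$

*Divisibility.* Suppose that $a,b,\ell$ are divisible by $\hbar^k$, where $k\ge1$. Let $a_k,b_k,\ell_k\in R[z^{\pm1}]$ be their coefficients of $\hbar^k$. At this order, (9) and (10) read

$$b_k=y\,a_k',\qquad 2y\,b_k=4(x-q_0)^2a_k+\ell_k.$$

Eliminating $b_k$ and using (1), we get

$$\boxed{\;4(x-q_0)^2\,(z\partial_z-1)\,a_k=\ell_k.\;}$$

The left side vanishes to second order at $x=q_0$, because $z\ne0$ there. The right side is a polynomial of degree at most one in $x$. Hence $\ell_k=0$, and so $a_k\in Rz$.

By (6) and $x=z^2-2q_0$, the series $a$ contains no positive power of $z$. Hence $a_k=0$, and then $b_k=0$. By induction, $a=b=\ell=0$. ∎

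## 4. The recursion gives the heat equation

The numerator of the kernel in (2) is

$$\frac{2z\,dz_0}{z_0^2-z^2}=2\sum_{k\ge0}\frac{z^{2k+1}}{z_0^{2k+2}}\,dz_0,$$

and $z/y\in R[[z]]$. By induction and symmetry, for stable $(g,n)$,

$$w_{g,n}:=\frac{W_{g,n}}{dx_1\cdots dx_n}\in(z_1\cdots z_n)^{-3}R[z_1^{-2},\dots,z_n^{-2}].\tag{11}$$

Put $w_{0,1}=y$, and let $w_{0,2}$ be the odd part of $W_{0,2}/dx_1dx_2$:

$$w_{0,2}=\frac{z_1^2+z_2^2}{4z_1z_2(x_1-x_2)^2}=\frac1{2(x_1-x_2)^2}+\frac1{4z_1z_2(z_1+z_2)^2}.\tag{12}$$

On the diagonal we drop the first summand, so that

$$w_{0,2}(z,z):=\frac1{16z^4}=-\frac{W_{0,2}(z,-z)}{dx^2}.$$

For $g,n\ge0$ define, with no terms omitted from the sum,

$$Q_{g,n}(z,J)=w_{g-1,n+2}(z,z,J)+\sum_{h,I}w_{h,|I|+1}(z,I)\,w_{g-h,n-|I|+1}(z,J\setminus I).$$

This is even in $z$, hence a rational function of $x$.

**Lemma 3.** *$Q_{g,n}$ is regular at $z=0$.*

*Proof.* This is clear for $Q_{0,0}=y^2$ and $Q_{0,1}=2y\,w_{0,2}$. Otherwise write $Q_{g,n}=2y\,w_{g,n+1}+\widetilde Q$. We have

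$$W_{0,2}(\pm z,z_j)=\Big(\pm w_{0,2}(z,z_j)+\frac1{2(x-x_j)^2}\Big)dx\,dx_j,$$

and the stable $w$'s are odd in each variable. So the bracket in (2), divided by $dx^2\prod dx_j$, equals $-\widetilde Q$. For $(g,n)=(0,2)$ there is an extra term $\frac12(x-x_1)^{-2}(x-x_2)^{-2}$, which contributes no residue. Thus (2) says

$$2z_0\,w_{g,n+1}(z_0,J)=-\operatorname*{Res}_{z=0}\frac{z\,dz}{z_0^2-z^2}\,\frac{\widetilde Q(z,J)}{2(x-q_0)}.\tag{13}$$

The residue is the principal part at $0$ of the even function $\widetilde Q/(2(x-q_0))$, evaluated at $z_0$. Hence $2z\,w_{g,n+1}+\widetilde Q/(2(x-q_0))$ is regular at $z=0$. Multiply by $2(x-q_0)$. ∎

For $(g,n)\ne(0,0)$ put

$$\delta w_{g,n}(J)=\lim_{u\to\infty}2u^3\,w_{g,n+1}(J,u).$$

**Lemma 4.** *For $n\ge1$, we have $\dot w_{g,n}=\delta w_{g,n}$.*

*Proof.* Formula (13) gives $w_{0,3}=1/(96q_0z_1^3z_2^3z_3^3)$. Together with (1) and (12), this yields

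$$\dot w_{0,1}=\frac1{2z}=\delta w_{0,1},\qquad \dot w_{0,2}=\frac1{48q_0z_1^3z_2^3}=\delta w_{0,2}.$$

The second formula also holds on the diagonal, since the dropped summand does not depend on $t$.

For stable $(g,n+1)$, argue by induction on $2g+n$. Consider

$$\dot Q_{g,n}(z,J)-\lim_{u\to\infty}2u^3\,Q_{g,n+1}(z,J,u).\tag{14}$$

By Lemma 3, each $Q$ is a polynomial in $x$ divided by $\prod_j(x-x_j)^2$. So (14) is regular at $z=0$.

Both parts of (14) expand by the Leibniz rule; in the second, $u$ lies in exactly one factor of each product. By induction, everything cancels except

$$2y\,(\dot w_{g,n+1}-\delta w_{g,n+1})(z,J).$$

By (11), the difference in parentheses is either zero or has a pole of order at least three at $z=0$. Since $y$ has only a simple zero there, the difference is zero. ∎

**Proposition 5.** *The series $P=\hbar S'$ and $v=\hbar\dot S$ satisfy (6) and (7), with*

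$$\sigma=4q_0^3+\sum_{g\ge1}\hbar^{2g}\sigma_{2g},\qquad \sigma_{2g}=\delta w_{g,0}\in R.$$

*Proof.* We have

$$S_0'=y,\qquad \dot S_0=z,\qquad S_1'=-\frac1{4z^2},\qquad \dot S_1=\frac1{24q_0z^2}.$$

By (11), the other coefficients of $S$ lie in $z^{-1}R[z^{-1}]$. This gives (6), and $\dot P=v'$ is clear.

Fix $u\ne0$ and put $X=x(u)$. For a function $f$ of the $n$ variables $J$, write

$$\langle f\rangle=\frac1{n!\,2^n}\int_{-u}^u\!\cdots\!\int_{-u}^u f\,dx_1\cdots dx_n.$$

Our integrands have no residues, so the paths do not matter. From (12),

$$\langle w_{0,2}(z,z_1)\rangle=\frac{u}{2z(x-X)}=\frac1{2(x-X)}-\frac1{2z(z+u)}.$$

Define two series whose coefficients are regular at $z=u$:

$$\begin{aligned}Y(z,u)&=y(z)-\frac{\hbar}{2z(z+u)}+\sum_{(g,n+1)\text{ stable}}\hbar^{2g+n}\langle w_{g,n+1}(z,J)\rangle,\\ C(z,u)&=\sum_{g,n\ge0}\hbar^{2g+n+2}\langle w_{g,n+2}(z,z,J)\rangle.\end{aligned}$$

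The stable $w$'s are symmetric and odd. Hence $\partial_X$ acts on their brackets by removing one integration and setting that variable equal to $u$. The unstable terms are explicit, and we obtain

$$Y|_{z=u}=P(u),\qquad \hbar\,\partial_XY|_{z=u}=C|_{z=u}.\tag{15}$$

Summing the definition of $Q_{g,n}$ gives

$$\mathcal Q:=\sum_{g,n\ge0}\hbar^{2g+n}\langle Q_{g,n}(z,J)\rangle=\Big(\frac{\hbar}{2(x-X)}+Y\Big)^2+C.\tag{16}$$

Each coefficient of $\mathcal Q$ is a rational function of $x$. It is regular at $z=0$ by Lemma 3, as one sees by integrating along $|z_j|=|u|$. So its only finite pole is $x=X$. By partial fractions, *the constant term of its Laurent expansion at $x=X$ equals its polynomial part evaluated at $X$.* We compute both.

By (16) and (15), the constant term is

$$\big(Y^2+\hbar\,\partial_xY+C\big)\big|_{z=u}=\big(Y^2+\hbar(\partial_x+\partial_X)Y\big)\big|_{z=u}=(P^2+\hbar P')(u).$$

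For the polynomial part, let $z\to\infty$. Then $y\sim2z^3$ and $C=O(z^{-4})$, and for $(g,n)\ne(0,0)$,

$$\langle w_{g,n+1}(z,J)\rangle=\frac{\langle\delta w_{g,n}\rangle}{2z^3}+O(z^{-5}).$$

So the polynomial part of $\mathcal Q$ is

$$y^2+2\sum_{(g,n)\ne(0,0)}\hbar^{2g+n}\langle\delta w_{g,n}\rangle.$$

Here $y^2$ and the terms with $n=0$ add up to $4x^3+2tx+2\sigma$. For $n\ge1$, Lemma 4 replaces $\delta w_{g,n}$ by $\dot w_{g,n}$. In the stable cases $\langle\dot w_{g,n}\rangle=\partial_t\langle w_{g,n}\rangle$ at fixed $X$, while

$$\langle\dot w_{0,1}\rangle=u=\dot S_0(u),\qquad \langle\dot w_{0,2}\rangle=\frac1{24q_0u^2}=\dot S_1(u).$$

By (3), the terms with $n\ge1$ therefore add up to $2\hbar^2\dot S(u)=2\hbar v(u)$. Equating the two computations gives

$$(P^2+\hbar P')(u)=4X^3+2tX+2\sigma+2\hbar v(u),$$

which is (7). ∎

## 5. Conclusion

**Proof of Theorem 1.** By Propositions 5 and 2, the series $-\dot\sigma=q_0+O(\hbar)$ solves Painlevé I. By uniqueness it is the series $q$ of Section 1. Proposition 2 also gives $\sigma=H$ and

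$$v=\frac{P-p}{2(x-q)},$$

which is the second equation of (4). Substituting both into (7) gives

$$P^2+\hbar P'-\frac{\hbar}{x-q}(P-p)=4x^3+2tx+2H,$$

which is the first. ∎

The companion statement on the $\tau$-function [IS, Theorem 3.7], which goes back to [DGZ] and [EO, §10.6], follows quickly. The free energies of the curve, as given in [IS, §3.3], are

$$F_0=-\tfrac{48}5q_0^5,\qquad F_1=-\tfrac1{24}\log(-3q_0),\qquad F_g=\frac{1}{2-2g}\operatorname*{Res}_{z=0}S_0W_{g,1}\quad(g\ge2).$$

**Corollary 6.** *We have $\sum_{g\ge0}\hbar^{2g}\dot F_g=H$. That is, $\exp\sum_g\hbar^{2g-2}F_g$ is a $\tau$-function of Painlevé I.*

*Proof.* For $g=0,1$, compare with $H=4q_0^3+\hbar^2/(288q_0^2)+O(\hbar^4)$.

Let $g\ge2$. By Lemma 3, $Q_{g,0}$ is a polynomial in $x$. At infinity it equals $2y\,w_{g,1}+O(z^{-6})$, so it is the constant $2\sigma_{2g}$. Hence, as $z\to\infty$,

$$\frac{W_{g,1}}{dz}=\frac{\sigma_{2g}}{z^2-3q_0}+O(z^{-8})=\sigma_{2g}\big(z^{-2}+3q_0z^{-4}+9q_0^2z^{-6}\big)+O(z^{-8}).$$

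The left side is a Laurent polynomial, so

$$\operatorname*{Res}_{z=0}S_0W_{g,1}=\big(\tfrac{36}5-12\big)q_0^2\,\sigma_{2g}=\tfrac45t\,\sigma_{2g},\qquad F_g=\frac{2t\,\sigma_{2g}}{5(1-g)}.$$

By induction from Painlevé I, the coefficient of $\hbar^{2g}$ in $q$ is a constant multiple of $q_0^{1-5g}$. Since $\sigma=H$, the coefficient $\sigma_{2g}$ is a constant multiple of $q_0^{3-5g}$. Thus $F_g$ is a constant multiple of $t^{5(1-g)/2}$, and

$$\dot F_g=\frac{5(1-g)}{2t}F_g=\sigma_{2g}.\qquad∎$$
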